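# Hori–Vafa mirrors of anticanonical Fano hypersurfaces, and homological mirror symmetry for the Johnson–Kollár series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hori–Vafa Landau–Ginzburg orbifold is a categorical mirror of every anticanonical weighted Fano hypersurface of dimension at least two whose equation is a sum of Fermat and type D polynomials. This gives homological mirror symmetry for a member of every family in the Johnson–Kollár series. We also prove that no surface in this series is mirror to a Lefschetz fibration of complex dimension two.

## 1. Introduction

A quasismooth hypersurface $X_d\subset\mathbb P(a_1,\dots,a_n)$ is *anticanonical* if $d=\sum a_j-1$. We regard it as a smooth stack $\mathcal X$. Johnson and Kollár [JK] showed that the well-formed anticanonical surfaces form 22 sporadic families and the series
$$X_{8k+4}\subset\mathbb P(2,2k+1,2k+1,4k+1),\qquad k\ge1 .$$

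### Previous results

Gugiatti and Rota [GR] treat the three smooth families, the del Pezzo surfaces of degree at most 3. They show that the two-dimensional Hori–Vafa mirrors, once compactified and perturbed, are the categorical mirrors of Auroux–Katzarkov–Orlov [AKO]. They pose the problem of extending this to the series, using the genus $3k+1$ pencils of Corti–Gugiatti [CG].

Extending Hacking–Keating [HK], Simeonov [Si] proves homological mirror symmetry for cyclic orbifold surfaces with a nodal anticanonical cycle and a distinguished complex structure. The Johnson–Kollár series has $|-K|=\emptyset$, and he lists it as open. Gomez Saltachin's formula [Go] for the rank of the skew Euler form implies that a mirror curve for the series would have genus at least $6k+1$. This excludes genus $3k+1$, but not higher genus.

For hypersurfaces of higher dimension, Futaki–Ueda [FU] identify the maximally graded matrix factorization category. El Alami [E] treats a singular toric limit, and Przyjalkowski [P] proves numerical statements. Sheridan [Sh] proves the opposite direction of mirror symmetry. The case of weighted projective lines is in [K].

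### New results

Let $n\ge4$. Let $f(x_1,\dots,x_n)$ be a sum of *blocks* in disjoint sets of variables, each of the form
$$x^p\quad(p\ge2,\ \text{Fermat})\qquad\text{or}\qquad x^p+xz^2\quad(p\ge3,\ \text{type D}).$$
Assume that $f$ has integer weights $a_j$ and degree $d=\sum a_j-1$, and let $\mathcal X=\{f=0\}$.

The transpose $g(u_1,\dots,u_n)$ is the sum of the corresponding blocks $u^p$ and $u^pv+v^2$. Put
$$m=u_1\cdots u_n,\qquad W=g-m .$$
Let $G\subset SL_n$ be the finite group of diagonal matrices preserving $W$. The Hori–Vafa mirror of $\mathcal X$ is the orbifold $([\mathbb C^n/G],W)$ [HV, CR]. Its category $FS(W)^G$ consists of the equivariant objects in the Fukaya–Seidel category of $W$. As usual, the action may be twisted by a *discrete torsion* class in $H^2(G,\mathbb C^*)$. We use the exact Kähler form of §3.

Let $\mathcal X'$ be the quotient stack of $\mathcal X$ by its finite group of diagonal automorphisms.

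**Theorem A.**

1. There is an equivalence $FS(W)\simeq D^b(\mathcal X')$.
2. For a suitable discrete torsion, $FS(W)^G\simeq D^b(\mathcal X)$.

For the Johnson–Kollár series take
$$f=x^{4k+2}+xz^2+x_3^4+x_4^4,\qquad W=u^{4k+2}v+v^2+u_3^4+u_4^4-uvu_3u_4 ,$$
so that $G\cong(\mathbb Z/4)^2$. The theorem also covers:

- the Fermat members of the three families of [GR];
- members of $X_{15}\subset\mathbb P(1,3,5,7)$ and $X_{15}\subset\mathbb P(3,3,5,5)$;
- the Fermat hypersurfaces $X_r\subset\mathbb P^r$ and $X_{2r}\subset\mathbb P(1^{r+1},r)$ in every dimension $\ge2$, including the quartic threefold and the sextic double solid.

These mirrors have dimension $\dim\mathcal X+2$. For the series, a Lefschetz mirror must have dimension greater than two.

**Theorem B.** Let $\mathcal Y$ be a smooth proper Deligne–Mumford surface with trivial generic stabilizer, $-K_{\mathcal Y}$ ample and $H^0(-K_{\mathcal Y})=0$. No symplectic Lefschetz fibration over $\mathbb C$ with real two-dimensional fibres has Fukaya–Seidel category equivalent to $D^b(\mathcal Y)$, even as a $\mathbb Z/2$-graded $A_\infty$-category.

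The fibre may have any genus. It may be exact with boundary, or closed with Novikov coefficients and homotopically nontrivial vanishing cycles. Theorem B applies to every member of the series, and of every sporadic family with no weight equal to 1.

**Scope.** Theorem A concerns the explicit members above and does not cover the other 17 sporadic families. We do not compute the discrete torsion class.

**Method.** The potential $W$ has one degenerate critical point, at the origin, and one $G$-orbit of Morse points. We show that each Morse vanishing cycle meets a skeleton of the Milnor fibre of $g$ exactly once. It therefore represents a residue field in the matrix factorization category. By Orlov's theorem, $D^b(\mathcal X')$ is glued along the same objects.

## 2. Fukaya–Seidel categories

In §§2–7, categories are split-closed triangulated $\mathbb Z$-graded $A_\infty$-categories over $\mathbb C$.

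Let $\phi$ be an exhausting strictly plurisubharmonic function on $\mathbb C^n$. It gives a Liouville form $-d^c\phi$ with Liouville field $Z=\nabla\phi$. Call a polynomial $P$ *tame* if the set $\{|P|\le R,\ dP\wedge\partial\phi=0\}$ is compact for every $R$.

For tame $P$ and $\rho\gg R\gg0$, a small perturbation of $P$ is a Stein Lefschetz fibration on $\{|P|\le R,\ \phi\le\rho\}$. In the usual way [GP, GPS], $P$ determines a Liouville domain with a regular fibre $F$ in its boundary. We let $FS(P)$ be the partially wrapped category of this pair, graded by $du_1\wedge\dots\wedge du_n$. The pair is defined without perturbing $P$, so finite groups preserving all the data act on $FS(P)$.

The *core* of $F$ is the set of points with bounded forward Liouville orbit. We use three standard facts.

**(F1)** [GPS, §1 and the discussion of products of linking discs]. The category is invariant under deformations of the pair, and the stop $F$ may be replaced by its core. The Orlov functor $\cup$ sends a cocore of $F$ to the linking disc at the corresponding point of the core. For Weinstein manifolds with mostly Legendrian stops, the category of a product is the tensor product of the categories. Products of linking discs are linking discs.

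**(F2)** [S1, §18; GPS, Cor. 1.17]. Distinguished thimbles $\Delta_1,\dots,\Delta_r$ form a full exceptional collection. Their endomorphism category is the directed category of the vanishing cycles $C_1,\dots,C_r\subset F$. For an exact cylindrical Lagrangian $D\subset F$ there is an equivalence of modules, up to a fixed shift,
$$\hom(\Delta_\bullet,\cup D)\simeq CF(C_\bullet,D).$$

This is the cup–cap adjunction of Abouzaid–Ganatra; see [ASm] and [J, §2.1]. It follows from the same computation as the statement about thimbles. Near the stop, $\cup D$ and the wrapped thimbles are products of $D$ and the $C_i$ with paths in the base. These paths can be arranged to cross at one common point, and further wrapping creates no intersections. By the open mapping theorem all polygons then lie in one fibre.

**(F3)** [AMP; S1, §16]. Let $z$ be a Morse point of $P$. Let $m$ be a function such that $dm(z)\neq0$ and the Hessian of $P$ is nondegenerate on $\ker dm$. For $t$ near $P(z)$, the function $m|_{P^{-1}(t)}$ has two Morse points near $z$, whose values are joined by a short path.

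Suppose that, as $t$ runs along a vanishing path, this short path continues as an embedded path with no critical values in its interior. Suppose also that the fibres of $(P,m)$ over these paths are transverse to all high level sets of $\phi$. Then the vanishing cycle of $z$ is Lagrangian isotopic to the *matching sphere* of the final path. This sphere is the union of the two thimbles of $m$. They are made to match by changing the symplectic connection over an interior part of the path and adding a large area form pulled back from the base.

## 3. The potential

Write $f=\sum_i\prod_jx_j^{A_{ij}}$. Then $g=\sum_jy_j$ with $y_j=\prod_iu_i^{A_{ij}}$. Put $q_j=a_j/d$, $\mathbf q=(q_j)$ and $q=\sum q_j=1+1/d$. With $\partial_i=\partial/\partial u_i$,
$$u_i\partial_ig=(Ay)_i,\qquad A\mathbf q=(1,\dots,1),\qquad m^d=\prod y_j^{a_j}.\tag{1}$$
Let $w_i$ be the weights of the $u_i$ for which $g$ has weight 1, and write $t\cdot u=(t^{w_i}u_i)$ for $t>0$.

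### The Kähler form

For a Fermat block $b$ put $\psi_b=|u|^p$. For a block of type D, fix $\eta>0$ and define $\psi_b$ by
$$|v|^2\psi_b^{-1}+\eta|u|^2\psi_b^{-1/p}=1 .$$
Then $\psi_b(t\cdot u)=t\psi_b(u)$, and $\{\psi_b=1\}$ is an ellipsoid. Hence $\psi_b^{1/2}$ is strictly plurisubharmonic away from the origin.

Smooth $\psi_b^{1/2}$ inside $\{\psi_b<1\}$ by taking a regularized maximum with $\frac12+\varepsilon\|u\|^2$, for small $\varepsilon$. Rescaling gives, for each $\delta>0$, a smooth torus-invariant strictly plurisubharmonic function $\phi_b$ equal to $\psi_b^{1/2}$ on $\{\psi_b\ge\delta\}$. On that set its Liouville field $Z_b$ is twice the weighted Euler field, so $Z_bg_b=2g_b$. Put
$$\phi=\sum\phi_b,\qquad\Psi=\max\psi_b,\qquad W_\epsilon=g-\epsilon m\quad(\epsilon>0).$$

**Lemma 1.** The critical points of $W_\epsilon$ are the origin and one free $G$-orbit of Morse points. This orbit contains a positive real point and has critical value $c=\epsilon^{-d}d^d/\prod a_j^{a_j}$.

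*Proof.* By (1), a critical point has $y=\epsilon m\,\mathbf q$.

If $m=0$, then $y=0$, so each block has a vanishing coordinate. There are at least two blocks, so $dm=0$. Hence $dg=0$ and $u=0$.

If $m\ne0$, the last identity in (1) gives $m=\epsilon^{-d-1}\prod q_j^{-a_j}$. The pair $(y,m)$ determines $u$ up to $G$, and $W_\epsilon=\epsilon m/d=c$. In the coordinates $\log y_j$ the Hessian is $\epsilon m(\operatorname{diag}\mathbf q-\mathbf q\mathbf q^T)$, which is invertible because $q\neq1$. ∎

**Lemma 2.**

(a) $W_\epsilon$ is tame.

(b) For compact $Q\subset\mathbb C\times\mathbb C^*$, the set $\{(g,m)\in Q,\ dg\wedge dm\wedge\partial\phi=0\}$ is compact.

*Proof.* Take a sequence $u\to\infty$ in one of the sets in question, and pass to subsequences freely. Put
$$r_i=u_i\partial_i\phi\Big/\sum_kw_ku_k\partial_k\phi\ \ge0,\qquad t=A^{-1}r .$$
Then $t$ is bounded and $\sum t_j=1$. By homogeneity the denominator is comparable to $\Psi^{1/2}$, and $r_i\to0$ exactly when $|u_i|=o(\Psi^{w_i})$.

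Let $Y=\max|y_j|$, so that $Y=O(\Psi)$, and let $J=\{j:y_j=o(Y)\}$. We claim:

(∗) If $J\neq\emptyset$, then $\lim t_j\le0$ for some $j\in J$.

If $J$ contains a Fermat monomial $u^p$, then $t_j=r_u/p\to0$. If it contains a monomial $v^2$, then $t_j=(r_v-r_u/p)/2$ and $r_v\to0$. Otherwise it contains a monomial $u^pv=o(v^2)$. Then $|u|^p=o(\Psi^{1/2})$ and $t_j=r_u/p\to0$. This proves (∗).

(a) Proportionality of $dW_\epsilon$ and $\partial\phi$ gives, for some $\mu\in\mathbb C$,
$$y=\epsilon m\,\mathbf q+\mu t,\qquad W_\epsilon=\epsilon m/d+\mu .$$

Suppose $m\to\infty$. Then $y_j/\epsilon m=q_j-t_j/d+o(1)$, and these numbers sum to $1+o(1)$. So $Y$ is comparable to $|m|$. Since $\prod|y_j|^{q_j}=|m|=o(Y^q)$, the set $J$ is nonempty. But $t_j\to a_j>0$ for every $j\in J$, contradicting (∗).

Suppose $m$ is bounded. Then so are $\mu$ and $y$. The block with the largest $\psi_b$ is therefore of type D, with $v$ bounded, $u\to\infty$ and $r_u$ bounded below. As $\partial_v\phi$ is bounded,
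$$\partial_vW_\epsilon=u^p+2v-\epsilon\,\partial_vm\to0 .$$
So all coordinates other than $v$ are nonzero, and $\epsilon m=(1+o(1))u^pv$. The equation $pu^pv-\epsilon m=\mu r_u$ gives $\mu=O(m)$, hence $y=O(m)$. The monomials of the other blocks are nonzero, so $m\neq0$. Finally $v^2=o(m)$, so $|m|=\prod|y_j|^{q_j}=o(|m|^q)$. This is impossible for bounded nonzero $m$.

(b) Here $Y\to\infty$ and $J\neq\emptyset$, by (1). In particular $y$ is not proportional to $\mathbf q$, so $t=\alpha y+\beta\mathbf q$ for some $\alpha,\beta$. Comparing an index in $J$ with one where $|y_j|=Y$ shows that $\alpha Y$ and $\beta$ are bounded. Summing gives $1=\alpha g+\beta q$, so $\beta\to1/q$. Then $t_j\to q_j/q>0$ for every $j\in J$, contradicting (∗). ∎

The proof is uniform for $\epsilon,\eta,\delta$ in compact subsets of $(0,\infty)$. So $FS(W_\epsilon)$, with its $G$-action, does not depend on these parameters. We will choose $\eta$, then $\delta$, then $\epsilon$ small.

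## 4. The core of the Milnor fibre

Let $V_b=\{g_b=1\}$, let $K_b$ be its core, and let $m_b$ be the product of the variables in block $b$. Take $\delta$ so small that $\psi_b>2\delta$ on $V_b$. For a Fermat block, $K_b=V_b$ consists of $p$ points.

**Lemma 3.** Let $b$ be of type D, and put $s=v^2\colon V_b\to\mathbb C^*$ and $s_0=\frac{p-1}{p+1}$. There is $s_1\in(0,s_0)$ such that the following hold for small generic $\eta$.

(a) $K_b$ is a finite graph, and $K_b\cap\{|s|\ge s_1\}=s^{-1}[s_1,1]$.

(b) The maximum of $|m_b|$ on $K_b$ is attained over $s_0$ and is nondegenerate.

(c) On the positive real arc over $(s_1,1)$, the function $\psi_b$ has a nondegenerate local maximum $o_b'$. The two halves of its unstable curve $D_b$ lie over the upper and lower half-planes and tend to $s=\infty$.

*Proof.* We have $|u|^p=|1-s|\,|s|^{-1/2}$ and $|m_b|^p=|s|^{(p-1)/2}|1-s|$. On $[0,1]$ the latter has a unique, nondegenerate maximum at $s_0$. Choose $s_1$ so that it is smaller than this maximum on $\{|s|\le s_1\}$. Then (b) follows from (a).

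Up to parametrization, Liouville orbits are the gradient lines of $\psi_b$ in the $s$-plane. The function $\psi_b$ increases with $|u|$ and with $|v|$. Hence the real axis is invariant and contains all critical points, and $|\arg s|$ increases strictly along every other orbit. On the real axis the flow points outwards where $|s|>1$.

As $\eta\to0$, $\psi_b\to|s|$ smoothly on compact subsets of $V_b$. So for small $\eta$ the flow also points outwards along $\{|s|=s_1\}$ and along $[-1,-s_1]$. A bounded orbit accumulates at critical points. Thus an orbit starting in $\{|s|\ge s_1\}$ is bounded exactly when it starts over $[s_1,1]$.

Near $s=1$ we have $\psi_b=1+\eta|u|^2+O(|u|^3)$, a nondegenerate minimum. There are no critical points near the punctures, by homogeneity, so there are finitely many, by analyticity. Those on the negative axis are nondegenerate saddles, since the second derivative in $\arg s$ is negative and $\psi_b$ is strictly subharmonic. The non-real part of $K_b$ consists of their stable curves. This proves (a).

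The behaviour at $s_1$ and at $1$ gives an interior maximum $o'_b$. After scaling to $\{\psi_b=1\}$, it is a critical point of $v^2+\eta^{-p/2}v(1-v^2)^{p/2}$. By Sard's theorem it is nondegenerate for generic $\eta$. Its unstable orbits leave the real axis and cannot enter $\{|s|<s_1\}$. This proves (c). ∎

Let $V=\{g=1\}$. Let $o\in V$ be the positive real point with $y=\mathbf q/q$, and put $m_0=m(o)$. By (1), $o$ is a Morse point of $m|_V$. The next statement is a Liouville version of Pham's description of $V$ as a join.

**Proposition 4.** For small $\delta$, the pair defined by $g$ deforms to a pair $(\mathbb C^n,V')$ whose core $K$ is the product of the stops $K_b$. The deformation is equivariant for the diagonal symmetries of $g$. It identifies a neighbourhood of $K$ with a subdomain of $V$ in such a way that:

(a) $|m|\le m_0$ on $K$. Near $o$, the set $K$ is the real locus of $V$, and $m|_K$ has a nondegenerate maximum at $o$.

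(b) The point $o$ is connected, within the smooth locus of $K$, to a point $o'$ that has a properly embedded cocore $D$.

*Proof.* **Step 1: the deformation.** Let $\chi$ be smooth and nondecreasing, zero exactly on $(-\infty,1]$, and equal to 1 on $[2,\infty)$. Put
$$\chi_b=\chi(\psi_b/\delta),\quad h_b=\chi_bg_b,\quad h=\sum h_b,\quad h^\tau=(1-\tau)g+\tau h,\quad V^\tau=\{h^\tau=1\},$$
and let $V'=V^1$.

Each block of $h^\tau$ has the form $\kappa(\psi_b)g_b$ with $\kappa,\kappa'\ge0$. The Poisson bracket of its real and imaginary parts is
$$\beta_b=\kappa^2|\nabla\operatorname{Re}g_b|^2+\kappa\kappa'|g_b|^2\,d\log|g_b|(\nabla\psi_b)\ \ge0 .$$
The second term is nonnegative because $\nabla\psi_b$ is a positive multiple of the Euler field wherever $\kappa'\ne0$.

Scaling gives the following estimates on $\{|h^\tau|=1\}$, with constants independent of $\delta$ and $\tau$:
$$\sum\beta_b\asymp|dh^\tau|^2\asymp\Psi^{3/2},\qquad|Z|\asymp\Psi^{1/4},\qquad Zh^\tau=2h^\tau+O(\delta).$$
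So $V^\tau$ is symplectic, and its Liouville field differs from $Z$ by $O(\Psi^{-3/4})$. For a fixed large $\rho$, the field $Z$ points out of $\{|h^\tau|\le1,\ \phi\le\rho\}$, and $V^\tau\cap\{\phi\le\rho\}$ is a Liouville hypersurface in its boundary. This is the required deformation of pairs.

Symplectic parallel transport in $\tau$ moves points by $O(\delta)$. It is the identity outside $U_\delta=\{\min\psi_b\le2\delta\}$.

**Step 2: the core.** We have $Zh_b=M_bh_b$ with real $M_b\ge2$. The Liouville field of $V'$ is $Z-\xi$, where $\xi$ is the combination of the Hamiltonian fields of $\operatorname{Re}h$ and $\operatorname{Im}h$ satisfying $dh(\xi)=Zh$. Since $h$ is a sum over blocks, $dh_b(\xi)=\pi_b\,dh(\xi)$ with $\pi_b=\beta_b/\sum\beta_{b'}$. So along the flow
$$\dot h_b=M_bh_b-\pi_b\sum_{b'}M_{b'}h_{b'},\qquad\pi_b\ge0,\quad\sum\pi_b=1 .$$

Let $(e_b)$ be either the real parts or the imaginary parts of $(h_b)$, so that $\sum e_b$ is 1 or 0. Put
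$$\nu=\sum_{e_b<0}|e_b|,\qquad\sigma_\pm=\sum_{\pm e_b>0}M_b|e_b|,\qquad\pi_-=\sum_{e_b<0}\pi_b .$$
Both $\sigma_\pm$ are at least $2\nu$. Hence, almost everywhere,
$$\dot\nu=(1-\pi_-)\sigma_-+\pi_-\sigma_+\ge2\nu .$$
So $\nu=0$ on bounded orbits, and every $h_b$ is real and nonnegative on the core.

On the locus where all $h_b\ge0$, the component $u_b$ in block $b$ moves by
$$Z_b-a\chi_b\nabla\operatorname{Re}g_b,\qquad a=Zh\Big/\sum\beta_{b'}>0.\tag{2}$$
Consider the sphere of nonconstant $Z_b$-orbits. It contains $V_b$ as the page $\{g_b>0\}$. On this page, $-\nabla\operatorname{Re}g_b$ induces a positive multiple of the Liouville field of $V_b$. Along the binding $\{g_b=0\}$, it points transversally into $\{\operatorname{Re}g_b<0\}$.

Let $\Lambda_b$ be the union of the origin and the $Z_b$-orbits through $K_b$. By (2), the compact set $V'\cap\prod\Lambda_b$ is invariant, so it lies in the core.

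Conversely, suppose a point of the core has $u_b\notin\Lambda_b$. Along its orbit, $a$ is bounded above and away from zero. The term $Z_b$ dominates in (2) where $\chi_b$ is small, so eventually $\chi_b$ is bounded away from zero. For a Fermat block, $g_b>0$ then already contradicts $u_b\notin\Lambda_b$. For a block of type D, the image of $u_b$ in the sphere reaches the binding and enters $\{\operatorname{Re}g_b<0\}$, which is also a contradiction.

Thus $K=V'\cap\prod\Lambda_b$. This is by definition the product stop.

**Step 3: the function $m$.** Outside $U_\delta$, points of $K$ have the form $(t_b\cdot k_b)$ with $k_b\in K_b$, $t_b>0$ and $\sum t_b=1$. At such a point
$$|m|=\prod t_b^{Q_b}\,|m_b(k_b)|,\qquad Q_b=\sum_{j\in b}q_j .$$
By Lemma 3(b) and the weighted arithmetic–geometric mean inequality, this has a nondegenerate global maximum at $o$. On a fixed bounded part of $U_\delta$, $|m|$ tends uniformly to zero with $\delta$. This proves (a).

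On the positive real part of $K$, the function $\phi=\sum(t_b\psi_b(k_b))^{1/2}$ has a nondegenerate local maximum $o'$. It is given by $k_b=o'_b$ for blocks of type D, and $t_b$ proportional to $\psi_b(k_b)$. Join $o$ to $o'$ by a path of positive real points with each $k_b$ of type D lying over $(s_1,1)$. For small $\delta$ this path avoids $U_\delta$.

The unstable manifold $D$ of $o'$ is a Lagrangian disc transverse to $K$ at $o'$. As both sets are invariant, $D\cap K=\{o'\}$. So $D$ is properly embedded. ∎

## 5. Linking discs are residue fields

Let $L$ be the abelian group with generators $\vec x_1,\dots,\vec x_n,\vec c$ and relations $\sum_jA_{ij}\vec x_j=\vec c$. It grades $R=\mathbb C[x]/(f)$. Let $MF^L(f)$ be the $L$-graded singularity category of $R$, in which $(\vec c)=[2]$. Write $\Bbbk$ for the residue field. Let $L_0$ be the kernel of $\deg\colon L\to\mathbb Z$, $\vec x_j\mapsto a_j$.

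A vector $\theta\in\mathbb R^n$ with $A^T\theta\in\mathbb Z^n$ defines a graded symmetry of $g$: rotate each $u_i$ through the angle $2\pi\theta_i$. Choose the direction of rotation so that a full turn of one coordinate acts as $[2]$. The action on objects then factors through
$$\theta\mapsto\sum(A^T\theta)_j\,\vec x_j\in L .$$
This element has degree $d\sum\theta_i$. So $L_0$ is identified with $G$, acting with its canonical grading.

**Proposition 5.** There is an equivalence $FS(g)\simeq MF^L(f)$ sending $\ell(\cup D)$ to $\Bbbk(\ell)$ for every $\ell\in L$.

*Proof.* By Proposition 4 and (F1), $FS(g)$ is the tensor product of the $FS(g_b)$, and $\cup D$ is a product of linking discs. Likewise $MF^L(f)$ is the tensor product of the categories of the blocks [BFK], and $\Bbbk$ is the product of their residue fields. So it suffices to treat one block.

Let $\mathcal M_N=MF^{\mathbb Z}(x^N)\simeq D^b(A_{N-1})$. Its indecomposable objects are the twists of $M_l=\mathbb C[x]/x^l$ for $0<l<N$. The object $M_{N-l}$ is a twisted shift of $M_l$, and the Serre functor is $(-1)[1]$. Moreover
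$$\sum_{i\bmod N}\dim\operatorname{Hom}^*(M_l(i),M_{l'})=2\min(l,l',N-l,N-l').\tag{3}$$
For $l=1$, the two values of $i$ that contribute differ by $\pm l'$.

For a Fermat block the pair is a disc with $p$ stops. It is standard that its category is $\mathcal M_p$, with the linking arcs corresponding to the $M_1(i)$ and the graded rotation to the twist $(1)$; see [DK].

For a block of type D, put $N=2p\ge6$ and $\Theta=(\vec x+\vec z)[-1]$. The element $\vec x+\vec z$ generates $L/\mathbb Z\vec c\cong\mathbb Z/N$. Also $N(\vec x+\vec z)=(p+1)\vec c$, so $\Theta^N=[2]$. It suffices to identify each side with $\mathcal M_N$ so that $\Theta$ acts on objects as $(1)$ and the given object is a twisted shift of $M_2$.

*The symplectic side.* Since $g_b=(v+u^p/2)^2-u^N/4$, the curve $V_b$ is a double cover of the $u$-plane, branched at the vertices of the regular polygon $u^N=-4$. The lifts of any $N-1$ consecutive sides form a distinguished chain of vanishing cycles. Hence $FS(g_b)\simeq\mathcal M_N$, and their thimbles go to consecutive $M_1(i)$, up to shift.

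An indecomposable object is determined up to shift by its class, up to sign, in $K_0=H_1(V_b)$. The symmetry $\Theta$ rotates the polygon by one step and commutes with the Serre functor. So $\Theta M_1(i)\cong M_1(i\pm1)[e]$ for all $i$, with fixed sign and fixed $e$. Now $\Theta^N=[2]$ gives $\pm2+Ne=2$. As $N\geq6$, the sign is $+$ and $e=0$. Taking extensions, $\Theta$ acts as $(1)$ on all objects.

By Lemma 3(c), $D_b$ lies over $\{\operatorname{Re}v>0\}$. Its ends tend to $v=\infty$ through the first and fourth quadrants. The map $v\mapsto u^p=1/v-v$ takes this half-plane conformally onto the plane slit along $\pm i[2,\infty)$. So the image of $D_b$ in the $u$-plane is an embedded arc cutting off the two adjacent vertices $2^{1/p}e^{\pm\pi i/2p}$.

Up to isotopy, $D_b$ therefore meets the lifts of exactly two sides, once each, and these sides are two steps apart. By (F2) and (3), $\cup D_b$ is indecomposable and is a twisted shift of $M_2$.

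*The algebraic side.* Habermann and Smith [HS] prove $MF^L(f_b)\simeq FS(g_b)$ for every invertible polynomial in two variables. So $MF^L(f_b)\simeq\mathcal M_N$. Its Serre functor is $(-\vec x-\vec z)[2]=\Theta^{-1}[1]$, so $\Theta=(1)$.

By the Koszul factorization, $\bigoplus_{\ell\in L/\vec c}\operatorname{Hom}^*(\Bbbk,\Bbbk(\ell))$ has dimension 4. Its generators lie in the distinct classes $0,-\vec x,-\vec z,-\vec x-\vec z$. So $\Bbbk$ is indecomposable, and by (3) it is a twisted shift of $M_2$. ∎

## 6. The Morse vanishing cycles

**Proposition 6.** There is a semiorthogonal decomposition
$$FS(W)=\langle FS(g),\ \gamma E\ (\gamma\in G)\rangle ,$$
in which the $\gamma E$ are mutually orthogonal exceptional objects. As a module over $FS(g)$, $\hom(-,\gamma E)$ is represented by $\gamma(\cup D)$.

*Proof.* Take $\epsilon$ small, so that $c>1$, and use the fibre $F=W_\epsilon^{-1}(1)$. On a fixed compact set, $W_\epsilon$ is a small deformation of $g$. Parallel transport in $\epsilon$ gives a $G$-equivariant exact embedding $j_\epsilon$ of a neighbourhood of $K$ into $F$. It converges smoothly to the inclusion as $\epsilon\to0$.

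The vanishing cycles $C_\bullet$ coming from the origin are the images of those of $g$. By the Liouville flow we may place them arbitrarily close to $j_\epsilon K$.

Let $S$ be the vanishing cycle of the positive real Morse point along $[1,c]$, and let $E$ be its thimble. The spheres $\gamma S$ are pairwise disjoint, because they vanish along the same path. Join the base point to infinity by whichever vertical ray places these cycles last. By Lemma 1 and (F2) we obtain the decomposition, with gluing modules $CF(C_\bullet,\gamma S)$.

**$S$ is a matching sphere.** For $1\le t<c$, consider the critical points of $m$ on $W_\epsilon^{-1}(t)$ at which $m>0$. By (1) they satisfy $y=(t+\epsilon m)\mathbf q/q$, and hence
$$t=(m/m_0)^{1/q}-\epsilon m .$$
The right side is strictly concave in $m$, vanishes at $0$, and has maximum $c$. So there are exactly two positive critical values $m_-(t)<m_+(t)$, and they merge as $t\to c$.

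Over each of them lies one $G$-orbit, containing a positive real point. These are Morse points, since the form $\sum q_j\zeta_j^2$ is nondegenerate on $\{\sum q_j\zeta_j=0\}$. By Lemma 2(b) and (F3), $S$ is isotopic to the matching sphere over $[m_-,m_+]$ joining the two positive real points. Here $m_\pm=m_\pm(1)$. As $\epsilon\to0$, we have $m_-\to m_0$ and $m_+\to\infty$.

**$S$ meets the core once.** Fix a small $\sigma>0$. Let $\Gamma$ be the thimble of $m|_V$ from $o$ over $[m_0,m_0+2\sigma]$. By Proposition 4(a), $\Gamma\cap K=\{o\}$. The intersection is transverse, because the Hessian of $\operatorname{Re}m$ is positive definite on $T_o\Gamma$ and negative definite on $T_oK$.

The thimble of $m|_F$ over $[m_-,m_-+2\sigma]$ converges smoothly to $\Gamma$. So for small $\epsilon$ it meets $j_\epsilon K$ transversally in one point, and
$$j_\epsilon K\subset\{|m|<m_-+\sigma\}.$$

Construct the matching sphere by changing the connection only over $\{|m|>m_-+2\sigma\}$. For the area form on the base, use a radial subharmonic potential that vanishes on $\{|m|\le m_-+\sigma\}$ and is strictly subharmonic elsewhere. The resulting Liouville homotopy of $F$ is constant near $j_\epsilon K$, so it does not change the module. The remainder of the sphere lies over $[m_-+2\sigma,m_+]$ and misses $j_\epsilon K$. Thus $S$ meets $j_\epsilon K$ transversally in exactly one point, close to $j_\epsilon(o)$.

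**The module.** We now suppress $j_\epsilon$. By Proposition 4(b), a Hamiltonian isotopy preserving $K$ moves the intersection point to $o'$. A second one, fixing $K$ pointwise, makes $S$ agree with $D$ near $o'$. Then $S\cap U=D\cap U$ for a small Liouville neighbourhood $U$ of $K$.

Place the $C_i$ inside $U$. The Liouville form vanishes on the connected set $S\cap\partial U$. So the integrated maximum principle [AS, Lemma 7.2] confines to $U$ all polygons with boundary on the $C_i$ and $S$. With a suitable grading of $S$, (F2) gives
$$CF(C_\bullet,S)\simeq CF(C_\bullet,D)\simeq\hom(\Delta_\bullet,\cup D).$$
Since $K$ and $m$ are $G$-invariant, the same argument applies to $\gamma S$ and $\gamma D$ with the translated gradings. ∎

## 7. Proof of Theorem A

**Part 1.** The stack $\mathcal X'$ is the quotient of $\operatorname{Spec}R\setminus0$ by the group with character group $L$. Its canonical bundle is $\mathcal O(-\kappa)$, where $\kappa=\sum\vec x_j-\vec c$ has degree 1. Hence
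$$R\Gamma(\mathcal O(\ell))=R_\ell\qquad\text{whenever }\deg\ell\ge0.\tag{4}$$
In particular the $\mathcal O(\gamma)$, for $\gamma\in L_0$, are mutually orthogonal exceptional objects.

Let $\mathcal D$ be the bounded derived category of finitely generated $L$-graded $R$-modules concentrated in degrees $\ge1$. Let $\mathcal T\subset\mathcal D$ be the left orthogonal of the free modules in $\mathcal D$. Orlov's theorem ([O, Thm. 2.5]; see [BFK] for $L$-gradings) states that:

- $\mathcal T\to MF^L(f)$ is an equivalence;
- sheafification $\pi\colon\mathcal T\to D^b(\mathcal X')$ is fully faithful;
- $D^b(\mathcal X')=\langle\mathcal O(\ell)\ (\deg\ell=-1),\ \pi\mathcal T\rangle$.

By Serre duality, it follows that
$$D^b(\mathcal X')=\langle\pi\mathcal T,\ \mathcal O(\gamma)\ (\gamma\in L_0)\rangle .$$

Let $\mathfrak m\subset R$ be the augmentation ideal. By (4), the right adjoint of $\pi\colon\mathcal D\to D^b(\mathcal X')$ sends $\mathcal O(\gamma)$ to $\mathfrak m(\gamma)$. So, functorially in $M\in\mathcal T$,
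$$\hom(\pi M,\mathcal O(\gamma))\simeq\hom_{\mathcal D}(M,\mathfrak m(\gamma))\simeq\hom_{MF}(M,\Bbbk(\gamma)[-1]).$$

A category with a semiorthogonal decomposition is determined by its components and the gluing bimodule. By Propositions 5 and 6, these data agree on the two sides, up to a shift independent of $\gamma$. We obtain an equivalence $FS(W)\simeq D^b(\mathcal X')$ with $\gamma E\mapsto\mathcal O(\gamma)$.

**Part 2.** Transport the action of $G=L_0$ to $D^b(\mathcal X')$. For $\gamma\in G$, let $\varrho$ be the action of $\gamma$ composed with $-\otimes\mathcal O(-\gamma)$. It fixes every $\mathcal O(\gamma')$ with $\gamma'\in L_0$, and it commutes with the Serre functor. As $L=L_0\oplus\mathbb Z\kappa$, it fixes every $\mathcal O(\ell)$. We show that $\varrho\simeq\mathrm{id}$.

First, $R_{\vec x_j}=\mathbb Cx_j$. Indeed, a monomial of degree $\vec x_j$ has exponent vector $e_j+A^T\theta$, with $\theta\in\mathbb Z^n$ and $\sum\theta_i=0$.

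- In a Fermat block, $p\theta_u\ge-1$ gives $\theta_u\ge0$.
- In a block of type D, we have $2\theta_v\ge-1$ and $p\theta_u+\theta_v\ge-1$. These give $\theta_u+\theta_v\ge0$. Since $p\ge3$, equality holds only if both terms vanish.

Thus $\theta=0$.

So $\varrho$ multiplies each arrow $x_j\colon\mathcal O(\ell)\to\mathcal O(\ell+\vec x_j)$ by a scalar. It preserves the commutation relations, and the unique linear relation among the monomials of $f$. The scalars therefore form a 1-cocycle on the Cayley 2-complex of the presentation of $L$. This complex is simply connected, so the cocycle is a coboundary.

Hence $\varrho$ is isomorphic to the identity on the linear category $\mathcal L$ with objects $\mathcal O(\ell)$ and their degree zero morphisms. These objects have no negative Ext groups, so the isomorphism lifts to the $A_\infty$ level. Since $D^b(\mathcal X')$ is, up to summands, a localization of $\operatorname{Perf}\mathcal L$, we get $\varrho\simeq\mathrm{id}$.

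The category $D^b(\mathcal X')$ has $HH^0=\mathbb C$ and $HH^{<0}=0$. By [T], its space of autoequivalences has $\pi_1=\mathbb C^*$ and no higher homotopy groups. So two $G$-actions that agree on isomorphism classes of functors differ by a class in $H^2(G,\mathbb C^*)$.

After twisting by this discrete torsion, $G$ acts by tensoring with the $\mathcal O(\gamma)$ in the standard way. Equivariant objects are then modules over $\bigoplus_\gamma\mathcal O(\gamma)$, which is the direct image of $\mathcal O_{\mathcal X}$ under the finite map $\mathcal X\to\mathcal X'$. They form the category $D^b(\mathcal X)$. ∎

## 8. Proof of Theorem B

We use Seidel's view of the fibre as a noncommutative anticanonical divisor. We then compare growth rates, in the spirit of categorical entropy [DHKK].

Suppose such a fibration exists. Let $\Sigma$ be its fibre and $C_1,\dots,C_r$ its vanishing cycles. Let $\mathcal B$ be their full subcategory in the Fukaya category of $\Sigma$, and $\mathcal A\subset\mathcal B$ the directed subcategory. Write $i\colon\operatorname{Perf}\mathcal A\to\operatorname{Perf}\mathcal B$ for the induced functor. We work with $\mathbb Z/2$-gradings, and extend scalars on $\mathcal Y$ to the coefficient field. We need three standard facts.

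1. Poincaré duality gives $\mathcal B/\mathcal A\simeq\mathcal A^\vee[-1]$ as bimodules [S2].
2. Dehn twists act as spherical twists [S1, §17; A; AuS]. So $i$ takes mutations of exceptional collections to Hurwitz moves.
3. For essential simple closed curves, $\dim HF(C,C')$ is the geometric intersection number $\iota(C,C')$, unless they are isotopic, in which case it is at most 2 [dSRS; AuS].

Let $\mathsf S$ be the Serre functor of $\operatorname{Perf}\mathcal A$, and let $\Delta=\bigoplus\Delta_j$. Put
$$H_k=\operatorname{Hom}^*(\Delta,\mathsf S^{-k}\Delta),\qquad h_k=\dim H_k,\qquad b_k=\dim\operatorname{Hom}^*(i\Delta,i\mathsf S^{-k}\Delta).$$

**The sequence $b_k$ is $O(k^2)$ but not $O(k)$.** Under the assumed equivalence, $\mathsf S=-\otimes\omega_{\mathcal Y}$. Since $\mathcal Y$ is a surface, $h_k=O(k^2)$. The object $\Delta$ split-generates $\mathcal O_{\mathcal Y}$, so $h^0(\omega^{-k})\le Ch_k$ for a constant $C$. By ampleness, $h_k$ is not $O(k)$.

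By fact 1, the bimodule $\mathcal B$ is the cone of an even morphism $s\colon\mathsf S\to\mathrm{id}$. So $b_k$ is the sum of the dimensions of the kernel and cokernel of $s\colon H_{k-1}\to H_k$. In particular $b_k=O(k^2)$.

In terms of Fourier–Mukai kernels, with $\delta$ the diagonal of $\mathcal Y$,
$$s\in\bigoplus_{e\ge0}\operatorname{Ext}^{2e}_{\mathcal Y\times\mathcal Y}(\delta_*\omega,\delta_*\mathcal O).$$
The generic stabilizer is trivial, so the summand with $e=0$ is $H^0(-K_{\mathcal Y})=0$. Therefore $s^3$ is a sum of classes of degree at least 6. These vanish, because $\mathcal Y\times\mathcal Y$ is smooth and proper of dimension 4.

So the composite $H_{k-3}\to H_k$ is zero. Adding the dimensions of the three cokernels gives
$$h_k\le b_k+b_{k-1}+b_{k-2}.$$
Hence $b_k$ is not $O(k)$.

**This growth is impossible on a surface.** The full twist in the braid group acts on full exceptional collections by the Serre functor or its inverse, up to shift [B]. It acts on vanishing cycles by the total monodromy. By facts 2 and 3 there is a mapping class $\mu$ such that
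$$b_k=\sum_{j,j'}\iota(C_j,\mu^kC_{j'})+O(1).$$

By the Nielsen–Thurston classification [FM], some power $\mu^e$ preserves a decomposition of $\Sigma$. It is pseudo-Anosov or the identity on each piece, and it twists along the separating annuli.

If some $C_j$ cannot be isotoped off the pseudo-Anosov pieces, then $\iota(C_j,\mu^{el}C_j)$ grows exponentially in $l$. This contradicts $b_k=O(k^2)$.

Otherwise $\mu^{el}C_j=T^lC_j$ for all $j$ and $l$, where $T$ is a fixed product of Dehn twists in disjoint curves. Intersection numbers grow at most linearly under powers of $T$. So $b_k=O(k)$, again a contradiction. ∎
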